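\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Eab}{E_{\alpha,\beta}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{On the modulus and the real zeros of the two-parameter Mittag-Leffler function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inequality $|\Eab(z)|\ge \Eab(\Re z)$ on the whole complex plane. For $\alpha\ge2$ we show that it holds if and only if all zeros of $\Eab$ are real, and that this happens if and only if $\beta\le f(\alpha)$, where $f$ is real-analytic, increasing and strictly convex with $f(2)=3$. This proves a conjecture of Garrappa, Gerhold, Popolizio and Simon. We also show that $f(\alpha)\sim\alpha^2/\log q_\infty$, where $q_\infty=3.2336\ldots$ is the critical constant of the partial theta function. For $\alpha\in(1,2)$ we prove the inequality when $\alpha/2\le\beta\le\alpha$, and we disprove the conjecture of the same authors that it holds for every $\beta\in[\alpha-1,\alpha]$.
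\end{abstract}

\section{Introduction}

The two-parameter Mittag-Leffler function is the entire function
\[
\Eab(z)=\sum_{n\ge0}\frac{z^n}{\Gamma(\alpha n+\beta)},\qquad \alpha>0,\ \beta\ge0.
\]
It takes the place of the exponential $E_{1,1}$ in fractional calculus, and \cite{EMOT,GKMR} are standard references. Garrappa, Gerhold, Popolizio and Simon \cite{GGPS} asked what remains of the identity $|\eu^z|=\eu^{\Re z}$ for these functions. They showed that $|\Eab(z)|\le\Eab(\Re z)$ holds globally, that is for all $z\in\Cset$, exactly when $\alpha\le1$ and $\beta\ge\alpha$. This paper is about the opposite inequality
\begin{equation}\label{GE}
|\Eab(z)|\,\ge\,\Eab(\Re z),
\end{equation}
which they characterized for $\alpha\le1$ and for $\alpha=2$.

For $\alpha>2$, Theorem 1 (b) in \cite{GGPS} gives \eqref{GE} when $\beta\le2\alpha-1$, and also when $\alpha\ge4$ and $\beta\le2\alpha$. In these ranges all zeros of $\Eab$ are real, by results of Popov and Sedletskii \cite{PS} and of Ostrovskii and Peresyolkova \cite{OP}. In the other direction, there are non-real zeros when $\beta>\alpha^2/\log2-\alpha+0.9$, by Theorem 3.1.4 in \cite{PS}, and \eqref{GE} fails when
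\[
Q(\alpha,\beta)=\frac{\Gamma(\beta)\Gamma(\beta+2\alpha)}{\Gamma(\beta+\alpha)^2}
\]
is smaller than $2$, by Proposition 17 in \cite{GGPS}. We refer to \cite{Po} and to Chapter 3 of \cite{PS} for further partial results on the reality of the zeros. The exact parameter set was not known, nor even that its sections at fixed $\alpha$ are intervals. Conjecture 26 in \cite{GGPS} predicts that \eqref{GE} is equivalent to the reality of the zeros, and that both hold precisely below an increasing convex curve $\beta=f(\alpha)$.

We prove this conjecture in full in Theorem \ref{main}. The curve is the locus where the first two zeros collide. Along it, $Q$ increases from $5/2$ to $q_\infty=3.2336\ldots$, so that the optimal range for \eqref{GE} is $\beta\le(0.852\ldots+{\rm o}(1))\,\alpha^2$. To locate the other zeros we test the sign of $\Eab$ at the extrema of its leading oscillation, as Popov and Sedletskii do. The shape of the curve comes from a different argument, based on integral formulas for $f'$ and $f''$ and on an inequality for products of linear factors. A collision of the first two zeros also governs the partial theta function \cite{Ko,KS}, and Kabluchko and Marynych \cite{KM} recently treated the Le Roy function by ruling out collisions with the help of dilation integrals.

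For $\alpha\in(1,2)$, it is shown in \cite{GGPS} that \eqref{GE} can hold globally only if $\beta\in[\alpha-1,\alpha]$, and Conjecture 25 therein states that this condition is sufficient. Proposition \ref{counter} shows that the conjecture is false for every $\alpha\in(1,2)$. On the other hand, Theorem \ref{rhombus} establishes \eqref{GE} for $\alpha/2\le\beta\le\alpha$. In particular, $E_{\alpha,1}$ and $E_{\alpha,\alpha}$ satisfy \eqref{GE} globally for every $\alpha\ge1$. We do not determine the exact boundary in the remaining triangle $\alpha-1<\beta<\alpha/2$.

\section{Global inequalities for $\alpha\ge2$}

Our main result reads as follows.

\begin{theorem}\label{main}
There exists a real-analytic function $f:[2,\infty)\to[3,\infty)$ with $f(2)=3$, $f'>2$ and $f''>0$, such that for all $\alpha\ge2$ and $\beta>0$ the following are equivalent.
\begin{enumerate}
\item[{\em (a)}] The inequality \eqref{GE} holds for all $z\in\Cset$.
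\item[{\em (b)}] All zeros of $\Eab$ are real, and hence negative.
\item[{\em (c)}] The function $\log(\Gamma(\beta)\Eab)$ is a complete Bernstein function.
\item[{\em (d)}] One has $\beta\le f(\alpha)$.
\end{enumerate}
The zeros are simple if $\beta<f(\alpha)$. If $\beta=f(\alpha)$ and $\alpha>2$, the zero closest to the origin is double and the others are simple.
\end{theorem}

Properties (a) and (b) extend to $\beta=0$, because $E_{\alpha,0}(z)=zE_{\alpha,\alpha}(z)$. In this section we construct $f$ and prove that (d) implies (b). The proof is completed in Section \ref{S:local}. We will use Theorem 3.1.1 in \cite{PS}, which says that all zeros of $\Eab$ are negative and simple when $\alpha>2$ and $0<\beta\le2\alpha-1$.

Throughout we set $\theta=\pi/\alpha$, $b=\sin\theta$, $c=\cos\theta$, $\gamma=\beta-\alpha$, $g=\gamma-1$ and
\[
v_\beta(t)=t^{\beta-1}\Eab(-t^\alpha),\qquad \tau_j=\frac{\theta}{b}\,(\beta-1+j\alpha),\qquad B=\frac{\Gamma(\beta+\alpha)}{\Gamma(\beta)}\cdot
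\]
We also need the three levels
\[
\beta_-=\max\Big(2\alpha-1,\ \frac{2\alpha^2}{5}-\frac12\Big),\qquad \beta_+=\frac{9\alpha^2}{8}-\alpha+\frac12,\qquad \beta_*=\frac{3\alpha^2+1}{2}\cdot
\]
The elementary bounds $\log(\theta/b)\ge\theta^2/6$ and $\log(x/y)\ge2(x-y)/(x+y)$ for $x\ge y>0$ are used without comment. With $\psi=\Gamma'/\Gamma$, we have $1/x<\psi'(x)<1/(x-1/2)$ for $x>1/2$, and
\begin{equation}\label{Q}
\log Q(\alpha,\beta)=\int_0^\alpha\!\!\int_0^\alpha\psi'(\beta+s+s')\,ds\,ds'.
\end{equation}
Finally, for $\alpha\ge2$ one has
\begin{equation}\label{B}
\sqrt{\beta(\beta+\alpha-1)}\,\le\, B^{1/\alpha}\,\le\,\beta+(\alpha-1)/2.
\end{equation}
The upper bound compares the means of the concave function $\psi$ over the intervals of lengths $\alpha$ and $1$ centred at $\beta+\alpha/2$. For the lower bound, write $\log B=\log(\beta(\beta+\alpha-1))+\int_{\beta+1}^{\beta+\alpha-1}\psi$, and use the trapezoidal rule with $\psi(x)>\log(x-1/2)$.

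We start with a non-asymptotic form of the classical expansion on the negative axis.

\begin{lemma}\label{expansion}
Suppose $\alpha>2$, $\beta\ge2\alpha-1$, $t>\gamma$ and $t\ge2\alpha^2/5$. With $T(t)=t^g/\Gamma(\gamma)$, one has
\[
v_\beta(t)=\frac2\alpha\,\eu^{ct}\big(\cos(bt-(\beta-1)\theta)+\eps_1\big)+T(t)(1+\eps_2),
\]
where $|\eps_1|\le0.041$ and $|\eps_2|\le2/((t/\gamma)^\alpha-1)$. If moreover $\alpha\le5/2$ and $\beta\le\beta_+$, then $\eps_1=0$ and $|\eps_2|\le3g/(2t^2)$.
\end{lemma}

\begin{proof}
For $\varphi\in(\pi/2,\pi]$, let $C_r$ be the contour made of the arc $\{|s|=r,\,|\arg s|\le\varphi\}$ and the rays $\{|s|\ge r,\,\arg s=\pm\varphi\}$. Hankel's formula gives
\begin{equation}\label{Hankel}
v_\beta(t)=\frac1{2\pi\ii}\int_{C_r}\frac{\eu^{st}s^{-\gamma}}{1+s^\alpha}\,ds,\qquad r>1,
\end{equation}
and the residue at a pole $\omega$ is $\omega^{1-\beta}\eu^{\omega t}/\alpha$. We take the largest $\varphi\le\pi$ with $\cos(\alpha\varphi)\ge0$, so that $|1+s^\alpha|\ge1$ on the rays. One has $\varphi=\pi$ for $\alpha\le5/2$, and $\varphi\ge5\pi/7$ otherwise. Since $\gamma\ge\alpha-1$, this gives $\gamma|\cos\varphi|\ge0.93$ in both cases.

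We now shrink the radius to $r=\gamma/t<1$. The poles $\eu^{\pm\ii\theta}$ produce the cosine. The poles $\eu^{\pm\ii(2k+1)\theta}$ with $k\ge1$ and $(2k+1)\theta<\varphi$ produce $\eps_1$, and there are none for $\alpha\le5/2$. For these $k$ one has $c-\cos((2k+1)\theta)\ge2\sin^2(k\theta)\ge8k^2/\alpha^2$, whence $|\eps_1|\le\sum_{k\ge1}\eu^{-3.2k^2}<0.041$. What remains is
\[
T(t)\,\eps_2=-\frac1{2\pi\ii}\int_{C_r}\frac{\eu^{st}s^{\alpha-\gamma}}{1+s^\alpha}\,ds.
\]
Observe that $r^{1-\gamma}=T(t)\Gamma(\gamma)\gamma^{1-\gamma}$, with $\Gamma(\gamma)\gamma^{1-\gamma}\le\min(1,\sqrt{2\pi\gamma}\,\eu^{1/12-\gamma})$. By $\cos x\le1-2x^2/\pi^2$ on $[-\pi,\pi]$, the arc contributes at most
\[
\frac{r^{\alpha+1-\gamma}}{1-r^\alpha}\,\eu^\gamma\sqrt{\frac\pi{8\gamma}}\,\le\,1.71\,T(t)\,\frac{r^\alpha}{1-r^\alpha}\cdot
\]
Since $\alpha-\gamma\le1$, the rays contribute at most $\pi^{-1}r^{\alpha+1-\gamma}\int_1^\infty y\eu^{-0.93y}dy\le0.29\,T(t)r^\alpha$. This proves the first bound on $\eps_2$.

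Suppose next that $\alpha=2+\delta\le5/2$ and $\beta\le\beta_+$. Then $\delta\le g\le49/32$ and $\alpha-\gamma+1\in[31/32,2]$, so that we can let $r\to0$. We obtain
\[
T(t)|\eps_2|\le\frac1\pi\int_0^\infty\eu^{-\rho t}\rho^{\alpha-\gamma}\,\Big|\Im\frac{\eu^{-\ii\pi g}}{\rho^\alpha+\eu^{-\ii\pi\delta}}\Big|\,d\rho.
\]
The last fraction has modulus at most $1$ and an argument in $[-\pi g,0]$. Therefore $|\eps_2|\le g\,\Gamma(\gamma)\Gamma(\alpha-\gamma+1)t^{-\alpha}\le3g/(2t^2)$.
\end{proof}

The next proposition shows that the reality of all zeros is decided by the first two.

\begin{proposition}\label{zeros}
Let $\alpha>2$.

{\em (a)} If $\beta_-\le\beta\le\beta_*$, then $v_\beta(\tau_j)\ge0.68\,T(\tau_j)>0$ for every even $j\ge2$.

{\em (b)} Suppose $\beta_-\le\beta\le\beta_+$ and $v_\beta(t_*)\le0$ for some $t_*\le\tau_2$ with $t_*^\alpha\ge2B$. Then all zeros of $\Eab$ are negative. Exactly two of them, counted with multiplicity, lie in $(-\tau_2^\alpha,0)$, and the others are simple.
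\end{proposition}

\begin{proof}
The cosine in Lemma \ref{expansion} equals $(-1)^j$ at $\tau_j$. For $\beta\le\beta_*$ we have
\[
\alpha\log\frac{\tau_2}\gamma\,\ge\,\frac{\pi^2}{6\alpha}+\frac{2\alpha(3\alpha-1)}{2\beta+\alpha-1}\,\ge\,2+\frac{\pi^2}{6\alpha}-\frac4{3\alpha+1}\,>\,2.
\]
Hence $|\eps_2|\le2/(\eu^2-1)<0.32$ for $t\ge\tau_2$, which proves (a).

For (b), we first show that $v_\beta(\tau_j)<0$ for every odd $j\ge3$. Set $L(t)=\log(\alpha\eu^{-ct}T(t)/2)$, so that $L'(t)=g/t-c$. We know that $\eu^L(1+\eps_2)\le1+|\eps_1|$ at $t_*$, and we need $\eu^L(1+\eps_2)<1-|\eps_1|$ at $\tau_j$. Recall that $0<g\le g_+=9\alpha^2/8-2\alpha-1/2$.

We begin with the case $\alpha\le5/2$, where $\eps_1=0$. The concave function $5\cos(\pi/\alpha)-g_+$ is non-negative at $\alpha=2$ and at $\alpha=5/2$, so that $c\ge g/5$. Moreover $\tau_2\ge3\pi$, $\tau_3-\tau_2\ge\pi$, and $t_*\ge4$ by \eqref{B}. This yields
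\[
L(t_*)-L(\tau_j)\,\ge\, g\Big(\int_4^5+\int_{3\pi}^{4\pi}\Big)\Big(\frac15-\frac1t\Big)dt\,>\,0.3\,g.
\]
The second bound of Lemma \ref{expansion} gives $\log(1+\eps_2)\ge-0.11g$ at $t_*$ and $\log(1+\eps_2)\le0.01g$ at $\tau_j$, and the claim follows.

We next suppose $\alpha=5/2+\eta$ with $\eta\ge0$. By \eqref{B}, we have $t_*\ge\beta+1/2\ge2\alpha^2/5$ and
\[
\alpha\log\frac{t_*}\gamma\ge\log2+\frac{\alpha^2}{2\beta}+\frac{\alpha(2\alpha-1)}{2\beta-1}\ge\log2+\frac43>2,\qquad
\alpha\log\frac{\tau_3}\gamma\ge\frac{2\alpha(4\alpha-1)}{2\beta+2\alpha-1}\ge3.2.
\]
Thus $|\eps_2|\le0.32$ at $t_*$ and $|\eps_2|\le0.09$ at $\tau_j$. The inequality $\sin^{-2}x\ge x^{-2}+1/3$ at $x=\theta/2$ gives $c/(1-c)\ge\alpha^2/5-5/6$, whence
\[
\Big(\alpha+\frac32\Big)\frac c{1-c}\,\ge\,(4+\eta)\Big(\frac5{12}+\eta+\frac{\eta^2}5\Big)\,\ge\,\frac{49}{32}+\frac{29\eta}8+\frac{9\eta^2}8\,=\,g_+.
\]
This means that $c(\beta+1/2)\ge g$, so that $L$ decreases on $[t_*,\infty)$. Therefore
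\[
L(t_*)-L(\tau_j)\,\ge\,\pi\cot\theta-g\log\frac{g+4\alpha}{g+3\alpha}\,\ge\,\frac{3\alpha^2}{g_++3\alpha}-\alpha(1-\theta\cot\theta)\,\ge\,2.07-1.48,
\]
where the middle term is $L(\tau_2)-L(\tau_3)$ before estimation, and the last step holds because the first fraction increases and $\alpha(1-\theta\cot\theta)$ decreases with $\alpha\ge5/2$. The claim follows from $1.041\times1.09\times\eu^{-0.59}/0.68<0.93$.

We have shown that $v_\beta$ vanishes in $(\tau_j,\tau_{j+1})$ for every $j\ge2$. Choose one zero in each of these intervals, and suppose that $\Eab$ has at least $N$ further zeros in $\Cset$. The expansion 18.1.(22) in \cite{EMOT} gives $\Eab(z)={\rm O}(|z|^{(1-\beta)/\alpha}\exp(\Re z^{1/\alpha}))$ at infinity, uniformly in $|\arg z|\le\pi$. Set $d=(\beta-1)/\alpha$, so that $\tau_j=\pi(d+j)/b$. Jensen's formula on the circle $|z|=(\pi s/b)^\alpha$ implies
\[
\sum_{j\ge3}\log^+\frac s{d+j}+N\log s\,\le\, s-d\log s+{\rm O}(1)\qquad\mbox{as $s\to\infty$.}
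\]
By Stirling's formula the sum equals $s-(d+5/2)\log s+{\rm O}(1)$, so that $N\le2$. Since $v_\beta$ is positive near $0$ and at $\tau_2$, it has at least two zeros in $(0,\tau_2)$, counted with multiplicity. This accounts for all zeros.
\end{proof}

The convexity of $f$ will rest on the following inequality.

\begin{lemma}\label{kernel}
Let $\lambda_k\in(0,1)$ with $\Lambda=\sum_k\lambda_k\le2$. Set $H(z)=\prod_k(1-\lambda_kz)$ and $\phi(w)=(1-z)^2H(z)$, where $z=\eu^{-\alpha w}$. Then
\[
K(w_1,w_2)=\frac{\phi(w_1+w_2)-\phi(w_1)-\phi(w_2)-\phi'(w_1)\phi'(w_2)/\phi''(0)}{\phi(w_1)\phi(w_2)}
\]
is a smooth function of $(z_1,z_2)\in[0,1]^2$, and $\partial_{w_1}\partial_{w_2}K\le0$.
\end{lemma}

\begin{proof}
The numerator is entire in $(z_1,z_2)$ and vanishes to order two on $z_1=1$ and on $z_2=1$, which gives the smoothness. By scaling we may take $\alpha=1$. With $l=\log\phi$ and $w=w_1+w_2$, one has
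\[
\partial_{w_1}\partial_{w_2}K=\frac{\phi(w)}{\phi(w_1)\phi(w_2)}\Big(l''(w)+(l'(w_1)-l'(w))(l'(w_2)-l'(w))\Big)-\frac{l''(w_1)l''(w_2)}{\phi''(0)}\cdot
\]
Let $\mathbf u,\mathbf v,\mathbf r$ be the values at $z_1,z_2,z_1z_2$ of the vector with entries $\sqrt{\lambda_k}(1-z)/(1-\lambda_kz)$. We compute
\begin{gather*}
-l''(w_1)=\frac{2z_1}{(1-z_1)^2}\Big(1+\frac{|\mathbf u|^2}2\Big),\qquad
l'(w_1)-l'(w)=\frac{2z_1(1-z_2)}{(1-z_1)(1-z_1z_2)}\Big(1+\frac{\mathbf u\cdot\mathbf r}2\Big),\\
\frac{\phi''(0)\phi(w)}{\phi(w_1)\phi(w_2)}=\frac{2(1-z_1z_2)^2}{(1-z_1)^2(1-z_2)^2}\prod_k(1-u_kv_k),
\end{gather*}
with analogous formulas for the other terms. Setting $X=|\mathbf u|^2$ and $Y=|\mathbf v|^2$, we are left to prove
\begin{equation}\label{key}
A\prod_k(1-u_kv_k)\le\Big(1+\frac X2\Big)\Big(1+\frac Y2\Big),\qquad A=1+(\mathbf u+\mathbf v)\cdot\mathbf r+\frac{(\mathbf u\cdot\mathbf r)(\mathbf v\cdot\mathbf r)-|\mathbf r|^2}2\cdot
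\end{equation}
A direct check shows that $u_k+v_k-r_k=u_kv_k(\lambda_k^{-1/2}+\lambda_k^{1/2}-r_k)$, which is at least $u_kv_k\lambda_k^{-1/2}$ because $r_k\le\lambda_k^{1/2}$. Both $u_k^2/\lambda_k$ and $v_k^2/\lambda_k$ increase with $\lambda_k$, and Chebyshev's sum inequality with weights $\lambda_k$ gives
\[
|\mathbf u+\mathbf v-\mathbf r|^2\,\ge\,\sum_k\frac{u_k^2v_k^2}{\lambda_k}\,\ge\,\frac{XY}\Lambda\,\ge\,\frac{XY}2\cdot
\]
With $p=\mathbf u\cdot\mathbf v$, we also have $\mathbf u\cdot\mathbf r\le X+p$ and $\mathbf v\cdot\mathbf r\le Y+p$. Hence
\begin{align*}
A&\le1+\frac{|\mathbf u+\mathbf v|^2}2-\frac{XY}4+\frac{(X+p)(Y+p)}2\\
&=1+p+\frac{p^2}2+(1+p)\frac{X+Y}2+\frac{XY}4\,\le\,\eu^p\Big(1+\frac X2\Big)\Big(1+\frac Y2\Big).
\end{align*}
Since $0<\prod_k(1-u_kv_k)\le\eu^{-p}$, this proves \eqref{key}.
\end{proof}

Let us call a pair $(\alpha,\beta)$ \emph{critical} if all zeros $-x_k$ of $\Eab$ are negative and $x_1=x_2<x_3\le\cdots$. Since $E_{2,3}(-t^2)=(1-\cos t)/t^2$, the pair $(2,3)$ is critical with $x_1=4\pi^2$. We now follow this double zero as $\alpha$ grows.

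\begin{proposition}\label{curve}
There exists a real-analytic function $f$ on $[2,\infty)$ with $f(2)=3$, $f'>2$, $f''>0$ and
\[
2\alpha^2/5+1/2<f(\alpha)\le\beta_+,
\]
such that every pair $(\alpha,f(\alpha))$ is critical with $2B<x_1<\tau_2^\alpha$. Along this curve, $x_1/B$ decreases, and $Q$ increases and stays below $4$.
\end{proposition}

\begin{proof}
We first work at a fixed critical pair. Hadamard's factorization reads
\[
\Gamma(\beta)\Eab(-x_1z)=\sum_{n\ge0}a_nz^n=(1-z)^2H(z),\qquad H(z)=\prod_{k\ge3}(1-\lambda_kz),\quad\lambda_k=\frac{x_1}{x_k}\cdot
\]
We define $\Lambda$, $\phi$ and $z=\eu^{-\alpha w}$ as in Lemma \ref{kernel}, so that $|a_1|=x_1/B=2+\Lambda$. For a function $F(\nu)$ we write $\langle F\rangle=\sum_na_nF(\alpha n)$. Then $\langle\eu^{-\nu w}\rangle=\phi(w)$, $\langle1\rangle=\langle\nu\rangle=0$ and $\langle\nu^2\rangle=\phi''(0)=2\alpha^2H(1)$. All integrals in $w$ below are over $(0,\infty)$, and they commute with $\langle\cdot\rangle$ by the fast decay of $a_n$.

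Set $\kappa(w)=\eu^{-\beta w}/(1-\eu^{-w})$, so that $\psi(\beta+\nu)-\psi(\beta)=\int(1-\eu^{-\nu w})\kappa$. We get
\[
\Gamma(\beta)\,\partial_\beta\Eab(-x_1)=-\langle\psi(\beta+\nu)\rangle=\int\phi\kappa>0.
\]
Since also $\Eab''(-x_1)\ne0$, the implicit function theorem applied to $\Eab(-x)=\Eab'(-x)=0$ gives a unique local analytic curve $\beta=f(\alpha)$, $x=x_1(\alpha)$ of double zeros. Along this curve, with $P=\alpha f'$, one has $\alpha\,(\log|a_n|)'=-\ell(\alpha n)$, where
\[
\ell(\nu)=(\nu+P)\psi(\beta+\nu)-P\psi(\beta)-\nu x_1'/x_1.
\]
Differentiating $\sum a_n=\sum na_n=0$ gives $\langle\ell\rangle=\langle\nu\ell\rangle=0$. Differentiating $\sum a_n=0$ twice gives
\begin{equation}\label{second}
\alpha^2f''\int\phi\kappa\,=\,\big\langle(\nu+P)^2\psi'(\beta+\nu)\big\rangle-\langle\ell^2\rangle.
\end{equation}
An integration by parts shows that $\ell''(\nu)=\int\eu^{-\nu w}w^2m$, with
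\[
m=-\kappa'-P\kappa=\Big(\beta+\frac1{\eu^w-1}-P\Big)\kappa.
\]
As $\ell(0)=0$ and $\langle\nu\ell\rangle=0$, it follows that
\begin{equation}\label{ell}
\ell(\nu)=\int\Big(\eu^{-\nu w}-1+\nu\,\frac{\phi'(w)}{\phi''(0)}\Big)m(w)\,dw.
\end{equation}
The relation $\langle\ell\rangle=0$ becomes $\int\phi m=0$. If $W$ is a random variable with density proportional to $\phi\kappa$, this can be written in the two forms
\begin{equation}\label{first}
P=\beta+\mathbb E\Big[\frac1{\eu^W-1}\Big]=\mathbb E\Big[\frac{\phi'(W)}{\phi(W)}\Big].
\end{equation}
In particular $P>\beta$. The function $m$ is first positive and then negative, so that $M(w)=\int_0^w\phi m$ is positive on $(0,\infty)$ and vanishes at both ends. Consequently,
\begin{equation}\label{parts}
\int F\phi m=-\int F'M>0
\end{equation}
for every smooth function $F$ of $z\in[0,1]$ which decreases in $w$. We draw four consequences at the critical pair.

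\smallskip
(i) \emph{The function $(f+\alpha-1/2)/\alpha^2$ has a negative derivative.} Indeed,
\[
\phi'/\phi>\alpha\coth(\alpha w/2)-\alpha\ge\coth(w/2)-\alpha=2/(\eu^w-1)+1-\alpha.
\]
By \eqref{first} we get $P>2(P-\beta)+1-\alpha$. This is $P<2\beta+\alpha-1$, as required.

\smallskip
(ii) \emph{One has $(x_1/B)'<0$ and $Q'>0$.} By \eqref{ell}, we have $\ell(\alpha)=\int F\phi m$ with
\[
F=\frac1{2H(1)}\Big(\sum_k\frac{\lambda_kz}{1-\lambda_kz}-2\Big)+\frac{1/H(1)-1/H(z)}{1-z}\cdot
\]
The Taylor coefficients of $1/H$ are positive, so $F$ increases in $z$. By \eqref{parts} we get $\ell(\alpha)>0$, and $|a_1|$ decreases. Likewise, $Q=a_1^2/a_2$ gives $\alpha(\log Q)'=\ell(2\alpha)-2\ell(\alpha)=\int\phi m/H>0$.

\smallskip
(iii) \emph{If $\Lambda\le2$, then $f''>0$.} Set $J(w)=w/(1-\eu^{-w})$, a positive, increasing and convex function. Since $\psi'(\beta+\nu)=\int\eu^{-\nu w}\eu^{-\beta w}J$ and $\phi(0)=\phi'(0)=0$, two integrations by parts give
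\[
\big\langle(\nu+P)^2\psi'(\beta+\nu)\big\rangle=\int\phi\,\eu^{-\beta w}\big((P-\beta)^2J+2(P-\beta)J'+J''\big)>0.
\]
On the other hand, squaring \eqref{ell} and integrating by parts in each variable yields
\[
\langle\ell^2\rangle=\iint K(w_1,w_2)\,(\phi m)(w_1)\,(\phi m)(w_2)=\iint\partial_{w_1}\partial_{w_2}K\;M(w_1)M(w_2)\le0
\]
by Lemma \ref{kernel}. We conclude with \eqref{second}.

\smallskip
(iv) \emph{One has $Q<4$ and $\beta>\alpha^2/\log4-\alpha$.} The first bound follows from $a_1^2-2a_2=2+\sum\lambda_k^2<a_1^2/2$. The second one follows from the first, since \eqref{Q} and the convexity of $\psi'$ give $\log Q>\alpha^2/(\beta+\alpha)$.

\smallskip
We can now construct $f$. At $(2,3)$ one has $\Lambda=\pi^2/3-2<2$ and $2B<x_1<\tau_2^2$. There, \eqref{first} reads
\begin{equation}\label{slope}
2f'(2)=3+\int_0^1\frac{s\sin^2\pi s}{(1-s)^2}\,ds\bigg/\int_0^1\frac{\sin^2\pi s}{1-s}\,ds,
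\end{equation}
and the quotient exceeds $1$, as is seen by pairing $s$ with $1-s$. Hence $f'(2)>2$. Together with (i), this gives $\beta_-<f<\beta_+$ for $\alpha$ slightly larger than $2$. Proposition \ref{zeros} (b), applied with $t_*^\alpha=x_1$, shows that the corresponding pairs are critical.

Let $[2,\alpha_0)$ be the maximal interval on which the curve extends analytically through critical pairs with $x_1<\tau_2^\alpha$. On this interval $\Lambda<2$ by (ii), so that $f''>0$ by (iii) and $f\ge2\alpha-1$. We deduce that $f>2\alpha^2/5+1/2$, from $f\ge2\alpha-1$ if $\alpha\le4$ and from (iv) if $\alpha\ge4$. By (i) we also have $f\le\beta_+$.

Suppose that $\alpha_0$ is finite. The functions $f$ and $x_1/B$ are monotone and bounded, so they converge at $\alpha_0$. The limit is a multiple zero with $2B\le x_1\le\tau_2^\alpha$. Moreover $\beta_-<\beta<\beta_+$ at the limit, because $f-2\alpha$ and the function in (i) are strictly monotone. By Proposition \ref{zeros} the limit pair is critical, with $x_1<\tau_2^\alpha$ and $x_1/B=2+\Lambda>2$. The local curve through it extends $f$, and Proposition \ref{zeros} (b) still applies slightly beyond $\alpha_0$. This contradicts maximality, and $\alpha_0=\infty$.
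\end{proof}

It remains to move $\beta$ away from the curve.

\begin{proposition}\label{below}
Let $\alpha>2$. If $0<\beta<f(\alpha)$, then all zeros of $\Eab$ are negative and simple. If $f(\alpha)<\beta\le\beta_*$, then $v_\beta>0$ on $(0,\tau_2]$.
\end{proposition}

\begin{proof}
We use the fractional integration formula
\begin{equation}\label{frac}
v_{\beta+\mu}(t)=\frac1{\Gamma(\mu)}\int_0^t(t-s)^{\mu-1}v_\beta(s)\,ds,\qquad\mu>0.
\end{equation}
Let $\mathcal N$ be the closed set of those $\beta\in[\beta_-,\beta_*]$ for which $v_\beta\ge0$ on $(0,\tau_2(\beta)]$. If $\beta\in\mathcal N$, then $v_\beta\ge0$ on a slightly longer interval by Proposition \ref{zeros} (a), and \eqref{frac} shows that the admissible values slightly larger than $\beta$ also belong to $\mathcal N$. Since $f(\alpha)\in\mathcal N$, we get $\mathcal N=[\beta_0,\beta_*]$ for some $\beta_0\le f(\alpha)$. For $\beta\in(\beta_0,\beta_*]$, formula \eqref{frac} and Proposition \ref{zeros} (a) give $v_\beta>0$ on $(0,\tau_2]$. As $v_{f(\alpha)}$ vanishes in $(0,\tau_2)$, we must have $\beta_0=f(\alpha)$. This proves the second statement, and shows that $v_\beta$ takes negative values in $(0,\tau_2)$ for $\beta\in[\beta_-,f(\alpha))$.

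Consider now the set of $\beta\in[\beta_-,f(\alpha)]$ satisfying the hypothesis of Proposition \ref{zeros} (b). It is closed and contains $f(\alpha)$. Let us show that it is relatively open. At one of its points all zeros $-x_k$ are real, and $1/B=\sum1/x_k>2/x_2$. For nearby parameters, Hurwitz's theorem leaves exactly two zeros near the segment $[-\tau_2^\alpha,0]$. One of them is real by the previous paragraph, hence so is the other, and the one close to $-x_2$ provides $t_*$. Our set is therefore the whole interval. For $\beta\in[\beta_-,f(\alpha))$ the first two zeros are distinct, because $v_\beta$ takes negative values in $(0,\tau_2)$.

Finally let $\beta<\beta_-$. If $\beta\le2\alpha-1$, we use the result of \cite{PS} quoted above. Otherwise $f(\alpha)-\beta_->1$, and $\beta+k\in[\beta_-,f(\alpha))$ for some integer $k\ge1$. Now if $\beta'>1$ and the zeros $-x_j$ of $E_{\alpha,\beta'}$ are negative and simple, the identity
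\[
\frac{E_{\alpha,\beta'-1}(z)}{zE_{\alpha,\beta'}(z)}=\frac{\beta'-1}z+\sum_{j\ge1}\frac\alpha{z+x_j}
\]
shows that the same is true for $E_{\alpha,\beta'-1}$. We apply this $k$ times.
\end{proof}

To identify the growth of $f$, we recall a fact on the partial theta function
\[
\Theta_q(z)=\sum_{n\ge0}q^{-n(n-1)/2}z^n.
\]
There is a constant $q_\infty=3.2336\ldots$ such that its zeros are real and simple for $q>q_\infty$, and not all real for $1<q<q_\infty$ -- see \cite{KLV,Ko,KS}.

\begin{corollary}\label{theta}
The function $Q(\alpha,f(\alpha))$ increases from $5/2$ to $q_\infty$. In particular,
\[
f(\alpha)\sim\frac{\alpha^2}{\log q_\infty}=0.852\ldots\,\alpha^2\qquad\mbox{as $\alpha\to\infty$.}
\]
\end{corollary}

\begin{proof}
By Proposition \ref{curve}, this function increases from $Q(2,3)=5/2$ to some $q\le4$. Since $f(\alpha)\asymp\alpha^2$, formula \eqref{Q} gives $\log Q(\alpha,f(\alpha)+k\alpha)\sim\alpha^2/f(\alpha)$ for each fixed $k\ge0$. Hence $\alpha^2/f(\alpha)\to\log q$, and along the curve the Taylor coefficients of $\Gamma(\beta)\Eab(Bz)$ tend to those of $\Theta_q$. These functions are bounded by $\eu^{|z|}$ because their zeros are negative, so the convergence is locally uniform. Thus $\Theta_q$ has only real zeros, and it has a multiple zero at $-\lim x_1/B$. This forces $q=q_\infty$.
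\end{proof}

\begin{remark}
By \eqref{Q}, the quotient $Q$ decreases in $\beta$. For $\alpha\ge2$, the properties in Theorem \ref{main} therefore hold whenever $Q(\alpha,\beta)\ge q_\infty$ and fail whenever $Q(\alpha,\beta)<5/2$. Neither constant can be improved. Formula \eqref{slope} gives $f'(2)=2.82\ldots$, and by convexity they also hold for $\beta\le3+2.82(\alpha-2)$.
\end{remark}

\section{Local inequalities}\label{S:local}

We turn to the failure of \eqref{GE}. Our starting point is the expansion
\[
|\Eab(x+\ii y)|^2-\Eab(x)^2=\big((\Eab')^2-\Eab\Eab''\big)(x)\,y^2+{\rm O}(y^4),
\]
which was used in \cite{GGPS} at the origin and at infinity. It shows that if \eqref{GE} holds globally, then $\Eab$ is log-concave on every interval where it is positive. We apply this on the interval provided by Proposition \ref{below}.

\begin{proposition}\label{above}
If $\alpha>2$ and $\beta>f(\alpha)$, then \eqref{GE} does not hold globally.
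\end{proposition}

\begin{proof}
Set $u=\alpha^2/(\beta-1/2)$, so that $u<5/2$ by Proposition \ref{curve}. If $\beta>\beta_*$, then \eqref{Q} gives $\log Q<u<2/3<\log2$, and log-concavity fails at the origin.

Suppose now that $\beta\le\beta_*$ and that \eqref{GE} holds globally. Then $\Eab$ is positive and log-concave on $[-\tau_2^\alpha,0]$. With $Y=\tau_2^\alpha/B$, this implies $\Gamma(\beta)\Eab(-\tau_2^\alpha)\le\eu^{-Y}$. Comparing with Proposition \ref{zeros} (a), we obtain
\begin{equation}\label{absurd}
0.68\,\le\, Q(\alpha,\gamma)\,Y\eu^{-Y}.
\end{equation}
We bound the two factors. Since $\beta-1/2\ge\alpha$, inserting $\psi'(x)<1/(x-1/2)$ in \eqref{Q} and expanding gives
\[
\log Q(\alpha,\gamma)\,\le\,\sum_{k\ge1}\frac{\alpha^{2k}}{k(2k-1)(\beta-1/2)^{2k-1}}\,\le\, u\log4.
\]
On the other hand, \eqref{B} implies
\[
\log Y\,\ge\,\frac{\pi^2}{6\alpha}+\frac{\alpha(3\alpha-1)}{2\beta+(5\alpha-3)/2}\,\ge\,\frac{\pi^2}{6\alpha}+\frac{2u(3\alpha-1)}{4\alpha+5u}\cdot
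\]
The right-hand side is positive, increasing and concave in $u\ge0$. At $u=1.6$ it is at least $2.4+1.64/\alpha-5.6/(\alpha+2)$, which exceeds $1.8$ because $0.6\alpha^2-2.76\alpha+3.28>0$.

If $u\le1.6$, we deduce $\log Y\ge9u/8$ and $Q(\alpha,\gamma)\le Y^{5/4}$. The right-hand side of \eqref{absurd} is then at most $(9/(4\eu))^{9/4}<0.66$. If $u\ge1.6$, then $Y>6$ and $Q(\alpha,\gamma)\le32$, and it is at most $192\,\eu^{-6}<0.48$. Both cases contradict \eqref{absurd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take the function $f$ of Proposition \ref{curve}. If (b) holds, then $\Gamma(\beta)\Eab(z)=\prod_k(1+z/x_k)$. As observed in \cite{GGPS}, this gives (a) because $|1+z/x_k|\ge|1+\Re z/x_k|$, and it gives (c) because each $\log(1+z/x_k)$ is a complete Bernstein function. Conversely (c) implies (b), since complete Bernstein functions extend analytically to $\Cset\setminus(-\infty,0]$ by Theorem 6.2 in \cite{SSV}.

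For $\alpha>2$, Propositions \ref{curve} and \ref{below} show that (d) implies (b), and together with Proposition \ref{zeros} (b) they give the multiplicities. Proposition \ref{above} shows that (a) implies (d). For $\alpha=2$ these statements are contained in Theorem 1 (b), its proof, and Proposition 19 of \cite{GGPS}.
\end{proof}

We end this section with the counterexample for $\alpha\in(1,2)$.

\begin{proposition}\label{counter}
For every $\alpha\in(1,2)$ there exists $\delta>0$ such that \eqref{GE} does not hold globally when $|\beta-(\alpha-1)|<\delta$.
\end{proposition}

\begin{proof}
By Formula 18.1.(21) in \cite{EMOT}, in a small sector around the negative axis one has
\[
\Eab(z)=-\frac1{z\,\Gamma(\beta-\alpha)}-\frac1{z^2\,\Gamma(\beta-2\alpha)}+{\rm O}(|z|^{-3}).
\]
For $\beta=\alpha-1$ the first term vanishes, and $\Gamma(-1-\alpha)<0$. Hence $E_{\alpha,\alpha-1}(z)\sim Cz^{-2}$ with $C>0$. For $\eta>0$ small, the quotient $|E_{\alpha,\alpha-1}(-x+\ii\eta x)|/E_{\alpha,\alpha-1}(-x)$ has a positive denominator for large $x$ and tends to $1/(1+\eta^2)<1$. So \eqref{GE} fails strictly at some point, and it still fails there for nearby $\beta$.
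\end{proof}

\section{Global inequalities for $1<\alpha<2$}

In this range $\Eab$ has infinitely many non-real zeros, and the Hadamard factorization no longer gives \eqref{GE}. We work with the integral representation instead.

\begin{theorem}\label{rhombus}
Suppose $\alpha\in(1,2)$ and $\alpha/2\le\beta\le\alpha$. Then \eqref{GE} holds for all $z\in\Cset$.
\end{theorem}

\begin{proof}
Let $t_1$ be the first positive zero of $v_\beta$. By Proposition 3 in \cite{GGPS}, the function $1/\Eab$ is completely monotone on $(0,\infty)$ for $\beta\in[\alpha-1,\alpha]$. As in Corollary 7 therein, it is then the Laplace transform of a positive measure on $\{\Re z>-t_1^\alpha\}$. So \eqref{GE} holds on this half-plane, and $\Eab$ is log-concave on $(-t_1^\alpha,\infty)$. It remains to treat the lines $\Re z=-t_0^\alpha$ with $t_0>t_1$ and $v_\beta(t_0)>0$.

Set $\vartheta=\pi-\theta\in(0,\pi/2)$, $a=\cos\vartheta$ and $\chi(t)=bt+(1-\beta)\theta$, and note that $b=\sin\vartheta$. Collapsing the contour in \eqref{Hankel} onto the negative axis gives the classical decomposition $v_\beta=U-R$ on $\{\Re t>0\}$, where
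\[
U(t)=\frac2\alpha\,\eu^{-at}\cos\chi(t),\qquad R(t)=\int_0^\infty\eu^{-rt}k(r)\,dr,\qquad k(r)=\frac{\sin\pi(\alpha-\beta)-r^\alpha\sin\pi\beta}{\pi\,r^{\beta-\alpha}\,|r^\alpha+\eu^{\ii\pi\alpha}|^2}\cdot
\]
See \cite{GKMR,Si} for decompositions of this kind.

\medskip
We first describe $R$. If $\beta\ge1$, then $k>0$ and $R$ is completely monotone, and we set $t^*=0$. If $\beta<1$, then $\sin\pi(\alpha-\beta)\ge\sin\pi\beta>0$, and the substitution $r\mapsto1/r$ on $(1,\infty)$ gives
\[
R(t)\ge\frac{\sin\pi\beta}\pi\int_0^1\frac{1-r^\alpha}{|r^\alpha+\eu^{\ii\pi\alpha}|^2}\big(\eu^{-rt}r^{\alpha-\beta}-\eu^{-t/r}r^{\beta-2}\big)dr.
\]
This is positive for $t\ge1$, because $1/r-r>2\log(1/r)\ge(\alpha+2-2\beta)\log(1/r)$. Since $R(0+)=-\infty$, the function $R$ vanishes at some $t^*\in(0,1)$. As $k$ is first positive and then negative, we have $G(r)=\int_0^r\eu^{-st^*}k(s)\,ds\ge0$. An integration by parts yields
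\begin{equation}\label{S}
R(t)=(t-t^*)S(t),\qquad S(t)=\int_0^\infty\eu^{-r(t-t^*)}G(r)\,dr,\qquad\Re t>t^*.
\end{equation}

\medskip
We next show that $v_\beta(t)\le0$ whenever $t\ge t_1$ and $\chi(t)\le3\pi/2$. If $\chi(t)\in[\pi/2,3\pi/2]$, then $U(t)\le0<R(t)$. Here we use that, for $\beta<1$, one has $bt\ge\vartheta$ and hence $t>1$. So we need only consider $\chi(t)<\pi/2$. For $\beta\ge1$, the function $U$ is positive and log-concave there while $R$ is log-convex. The set $\{U>R\}$ is therefore an interval, necessarily $(0,t_1)$.

For $\beta<1$, the condition $\chi(t)<\pi/2$ implies $bt<\pi/2$. Extend $v_1$ by zero to the negative axis and set $\mu=1-\beta$. Inverting \eqref{frac} gives Marchaud's formula
\begin{equation}\label{Marchaud}
v_\beta(t)=\frac\mu{\Gamma(1-\mu)}\int_0^\infty\frac{v_1(t)-v_1(t-s)}{s^{1+\mu}}\,ds.
\end{equation}
Let $s_1$ be the first zero of $v_1$. One has $s_1>1$, since the series for $v_1(t)$ alternates with decreasing terms when $t\le1$. On $(0,s_1)$ the function $v_1$ is log-concave, as $E_{\alpha,1}(-x)$ is log-concave and decreasing in $x=t^\alpha$. By \eqref{Marchaud}, the quotient $v_\beta/v_1$ is non-increasing on $(0,s_1)$, and $v_\beta(s_1)<0$. Thus $v_\beta\le0$ on $[t_1,s_1]$, and we are left with $t\in[s_1,\pi/(2b)]$.

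Suppose first that $\beta=\alpha/2$. Then $k(r)$ has the sign of $1-r$, so that $R+R'>0$. At a zero $t\ge1$ of $v_\beta$ with $\chi(t)<\pi/2$, we get
\[
v_\beta'(t)<U(t)+U'(t)=U(t)\big(1-a-b\tan\chi(t)\big)\le0,
\]
because $\chi(t)\ge\sin\vartheta+\pi/2-\vartheta\ge\vartheta/2$. As $v_\beta(s_1)<0$, there is no such zero beyond $s_1$. Hence $v_{\alpha/2}<0$ on $[s_1,\pi/(2b)]$.

Suppose now that $\alpha/2<\beta<1$, and fix $t\in[s_1,\pi/(2b)]$. By the case $\beta\ge1$ we have $v_1(t)\le0$, and $v_1'=-v_\alpha$ changes sign at most once on $(0,t)$, starting negative. So the numerator in \eqref{Marchaud} is non-negative for $s<s_0$ and non-positive for $s>s_0$, for some $s_0\ge0$. If $s_0=0$, then $v_\beta(t)\le0$. If $s_0>0$, then the integral multiplied by $s_0^\mu$ is non-decreasing in $\mu$. It is negative at $\mu=1-\alpha/2$, whence $v_\beta(t)<0$.

\medskip
We may now assume that $v_\beta(t_0)>0$ and $\chi(t_0)\ge3\pi/2$. Then $b(t_0-t^*)\ge\pi$ and $U(t_0)>R(t_0)>0$. For $y>0$, write $t=(t_0^\alpha+\ii y)^{1/\alpha}=t_0+(X+\ii Y)/b$. We will prove that $X\ge0$ and
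\begin{equation}\label{U}
\frac{|U(t)|}{|t-t^*|}\,\ge\,\frac{U(t_0)}{t_0-t^*}\cdot
\end{equation}
This is enough. Indeed, if $\beta\ge1$, then \eqref{U} gives $|t^{1-\beta}U(t)|\ge t_0^{1-\beta}U(t_0)$, while $|t^{1-\beta}R(t)|\le t_0^{1-\beta}R(t_0)$. If $\beta<1$, then \eqref{U} and \eqref{S} give $|v_\beta(t)|\ge v_\beta(t_0)$, while $|t|^{1-\beta}\ge t_0^{1-\beta}$. In both cases $|\Eab(-t^\alpha)|\ge\Eab(-t_0^\alpha)$, and $y<0$ follows by conjugation.

Along the curve described by $t$, one has $dX/dY=\tan((\alpha-1)\arg t)$ with $0<(\alpha-1)\arg t<\vartheta/2$. Since $\alpha-1\le b$ and $\tan\arg t\le Y/\pi$, we get
\begin{equation}\label{XY}
0\,\le\,\frac{dX}{dY}\,\le\, b\min\Big(\frac Y\pi,\frac1{1+a}\Big).
\end{equation}
For $w=X+\ii Y$, the minimum of $|\cos w-s\sin w|$ over all real $s$ equals $\sinh Y\cosh Y/|\sin w|$. Therefore
\[
\frac{|U(t)|}{U(t_0)}\ge\eu^{-aX/b}\cosh Y\Big(1+\frac{X^2}{\sinh^2Y}\Big)^{-1/2},\qquad\frac{|t-t^*|}{t_0-t^*}\le\eu^{X/\pi}\Big(1+\frac{Y^2}{\pi^2}\Big)^{1/2}.
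\]
With $D=\log\cosh Y$, it suffices to check that
\begin{equation}\label{three}
\Big(\frac ab+\frac1\pi\Big)X+\frac12\log\Big(1+\frac{Y^2}{\pi^2}\Big)+\frac{X^2}{2\sinh^2Y}\,\le\, D.
\end{equation}
By concavity, $\min(Y/\pi,h)\le1.1\,h\tanh Y$ for every $h\ge1/2$. Also $(a+b/\pi)/(1+a)\le1/2+1/(2\pi^2)$. Integrating \eqref{XY}, we see that the first term in \eqref{three} is at most $0.61D$. The second term has derivative at most $\pi^{-1}\min(Y/\pi,1/2)$, so it is at most $0.18D$. Finally, \eqref{XY} gives $X\le Y^2/(2\pi)$, and
\[
\frac{Y^4}{\sinh^2Y}\le\frac{3Y^2}{1+Y^2}\le3\log(1+Y^2)\le6D,
\]
so the third term is at most $0.08D$. This proves \eqref{three}.
\end{proof}

\section{Discussion and open problems}

For $\alpha\ge2$ and $\beta>0$, Theorem \ref{main} gives the complete answer
\[
\mbox{\eqref{GE} holds globally}\quad\Longleftrightarrow\quad\Eab\mbox{ has only real zeros}\quad\Longleftrightarrow\quad\beta\le f(\alpha),
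\]
where $f(\alpha)$ is the smallest $\beta>0$ for which $\Eab$ has a multiple zero. It also answers two further questions raised in \cite{GGPS}. For $\alpha\ge2$ the zeros are all negative and simple exactly when $\beta<f(\alpha)$, and non-real zeros persist when $\beta$ increases. The function $f$ is defined implicitly, and we do not know a closed form for it.

For $\alpha\in(1,2)$, the two equivalences in Conjecture 25 of \cite{GGPS} both fail. The first one fails near $\beta=\alpha-1$ by Proposition \ref{counter}. The second one, which says that $1/\Eab$ is completely monotone only for $\beta\in[\alpha-1,\alpha]$, fails at $\beta=0$, since $1/E_{\alpha,0}(x)=x^{-1}/E_{\alpha,\alpha}(x)$ is a product of completely monotone functions. Combining our results with Proposition 14 in \cite{GGPS}, the set $\mathcal S_\alpha$ of those $\beta\ge0$ for which \eqref{GE} holds globally satisfies
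\[
[\alpha/2,\,\alpha]\,\subset\,\mathcal S_\alpha\,\subset\,[\alpha-1+\delta(\alpha),\,\alpha]
\]
for some $\delta(\alpha)>0$. We have not proved that $\mathcal S_\alpha$ is an interval, and we do not expect $\alpha/2$ to be its smallest element. This is the only part of the parameter space where the global validity of \eqref{GE} remains undecided.

\end{document}
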